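\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Optimal Convergence Rates for Training Stochastic Neural Networks via Sample-wise Back-propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal convergence rate for training a stochastic neural network with $N$ layers from $K$ samples when the cost is strongly convex. Archibald, Bao, Cao and Sun bounded the mean square error of sample-wise back-propagation by $C(N/K+1/N)$. Later higher-order schemes reach $C(N/K+1/N^2)$ for smoother problems. We change the estimator of the martingale part of the adjoint equation so that its mean is preserved and its variance is bounded independently of the depth. With one path per step, first derivatives only, and no additional smoothness, the error becomes $C(1/K+(1+\log N)/N^2)$. No method has a better worst-case rate. The logarithm disappears under a mild condition on the running cost. We also find the sharp rate of the original method, obtain a depth-independent rate without convexity, and show that for smooth costs a multilevel variant reaches accuracy $\varepsilon$ with the optimal total work $O(\varepsilon^{-2})$.
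\end{abstract}

\section{Introduction}

A deep residual network can be read as a time discretization of an ordinary differential equation \cite{Chen}. When its predictions must come with a measure of uncertainty, a natural step is to add Gaussian noise of trainable size to every layer. The resulting stochastic neural network (SNN) discretizes a stochastic differential equation (SDE) \cite{Kong}. Training it is a stochastic optimal control problem in which both drift and diffusion are controlled. The gradient involves the solution $(Y,Z)$ of a backward SDE, which is too expensive to compute on the whole state space.

The sample-wise back-propagation method of \cite{ABCZ} solves the backward equation along just one simulated path in each step of stochastic gradient descent (SGD). Archibald, Bao, Cao and Sun \cite{ABCS} analyzed it for strongly convex costs. For $N$ layers and $K$ training steps, their main theorem bounds the mean square distance to the optimal control by $C(N/K+1/N)$. Two later papers improve the second term under stronger smoothness assumptions, and so recover the first-order accuracy known for the gradient projection method with fully computed gradients \cite{Gong}. Sheng, Song, Peng and Dong \cite{Sheng} obtain $C(N/K+1/N^2)$ with a higher-order backward scheme, for losses whose gradient lies in $C_b^{4+\alpha}$. Sun and Bao \cite{SunBao} obtain $C(1/K+1/N^2)$ with a higher-order forward scheme and a batch of at least $N$ paths per step. If $K$ counts paths, their bound is again $C(N/K+1/N^2)$. The recent extension to fractional noise \cite{HanXu} keeps the depth fixed. In \cite{ABCS,Sheng,SunBao} the factor $N$ comes from the sample-wise value of $Z$, whose variance is of order $N$.

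In this work we remove that factor and identify the optimal rate. Put
\begin{equation}\label{rho}
\rho_N=\begin{cases} N^{-2}&\text{if $r_u$ has bounded continuous second derivatives in $x$},\\
(1+\log N)N^{-2}&\text{otherwise},\end{cases}
\end{equation}
where $r(x,u)$ is the running cost. The first case includes all costs of the form $r^0(x)+r^1(u)$. Our main result, Theorem \ref{thm:main}, is that after a change in the formula for $Z$ alone,
\[
\E\|u^K-u^*\|_2^2\le C\Big(\frac1K+\rho_N\Big).
\]
The new method uses one Euler path per step and only first derivatives. We assume no more regularity than \cite{ABCS}; in particular, the loss is only $C^1$. The same theorem gives $C(N/K+\rho_N)$ for the unchanged method, so higher-order schemes are not needed for the second term. Both bounds are sharp, including the logarithm, and the first is optimal among all methods (Theorem \ref{thm:lower}). For smooth costs, a multilevel method that also uses second derivatives attains the optimal total work (Theorem \ref{thm:work}). The table lists the orders needed for root mean square error $\varepsilon$ when $\rho_N=N^{-2}$.
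\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
 & layers & paths & total work\\\hline
\cite{ABCS} & $\varepsilon^{-2}$ & $\varepsilon^{-4}$ & $\varepsilon^{-6}$\\
\cite{Sheng}, \cite{SunBao} (smooth costs) & $\varepsilon^{-1}$ & $\varepsilon^{-3}$ & $\varepsilon^{-4}$\\
Theorem \ref{thm:main} & $\varepsilon^{-1}$ & $\varepsilon^{-2}$ & $\varepsilon^{-3}$\\
Theorem \ref{thm:work} (smooth costs) & $\varepsilon^{-1}$ & $\varepsilon^{-2}$ & $\varepsilon^{-2}$\\
lower bound & $\varepsilon^{-1}$ & $\varepsilon^{-2}$ & $\varepsilon^{-2}$\\\hline
\end{tabular}
\end{center}

The idea behind the new estimator is to replace the noise of one layer, which multiplies $Y$ in the formula for $Z$, by an average over many layers. The averaged weight is a discrete form of the one in Driver's integration by parts formula \cite{Driver}, as developed for additive noise by Wang \cite{FYWang}. We apply it separately to each increment of $Y$. This bounds the variance at every layer and still allows a single backward sweep. Related weights occur in the representation of $Z$ by Ma and Zhang \cite{MaZhang}, in the sensitivity formulas of Gobet and Munos \cite{GobetMunos}, and in Ni's path-kernel method \cite{Ni}. To estimate the discretization error for nonsmooth costs we use integration by parts in the spirit of Bally and Talay \cite{BallyTalay}.

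Section \ref{sec:method} describes the control problem and the method. Section \ref{sec:conv} proves the convergence theorems, with and without convexity. Section \ref{sec:ex} proves the lower bounds by means of three explicit examples.

\section{A sample-wise back-propagation method with bounded variance}\label{sec:method}

\subsection{The control problem for the SNN}

Let $U\subset\R^p$ be nonempty, closed and convex; $U=\R^p$ is allowed. The controls are the deterministic functions in $\U=L^2([0,T];U)$, with norm $\|\cdot\|_2$. Let $X_0\in\R^d$ be the input, $\Gamma$ its label, and $W$ a $d$-dimensional Brownian motion independent of $(X_0,\Gamma)$. The state and the cost are
\begin{equation}\label{state}
dX_t=f(X_t,u_t)\,dt+g(u_t)\,dW_t,\qquad
J(u)=\E\Big[\int_0^Tr(X_t,u_t)\,dt+\Phi(X_T,\Gamma)\Big].
\end{equation}
Let $\cF_t=\sigma(X_0,\Gamma,W_s: s\le t)$, and let $(Y,Z)$ be the adapted solution of
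\begin{equation}\label{bsde}
dY_t=-\big(f_x(X_t,u_t)^\top Y_t+r_x(X_t,u_t)\big)dt+Z_t\,dW_t,\qquad Y_T=\Phi_x(X_T,\Gamma).
\end{equation}
The G\^ateaux gradient of $J$ is given by the standard formula \cite{YongZhou,ABCS}
\begin{equation}\label{grad}
\nabla J(u)_t=\E\big[f_u(X_t,u_t)^\top Y_t+g_u(u_t)^\top Z_t+r_u(X_t,u_t)\big].
\end{equation}
Gradients are column vectors, and $g_u^\top Z$ is the vector with entries $\operatorname{tr}\big((\partial_{u_i}g)^\top Z\big)$.

\subsection{Sample-wise schemes and stochastic gradient descent}

Let $h=T/N$ and $t_n=nh$. Let $\U_N\subset\U$ consist of the controls that take a constant value $u_n$ on each cell $[t_n,t_{n+1})$, and put $u_N=u_{N-1}$. Draw one data sample and independent $\omega_n\sim N(0,hI)$. The scheme of \cite{ABCS} is
\begin{align}
x_{n+1}&=x_n+hf(x_n,u_n)+g(u_n)\omega_n, &x_0&=X_0,\label{x}\\
y_{n-1}&=y_n+h\big(f_x(x_n,u_n)^\top y_n+r_x(x_n,u_n)\big), &y_N&=\Phi_x(x_N,\Gamma),\label{y}\\
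z_n&=y_{n+1}\omega_n^\top/h.\label{z}
\end{align}
Its sample gradient $\nabla j(u)$ is the step function with values
\begin{equation}\label{j}
\nabla j(u)_n=f_u(x_n,u_n)^\top y_n+g_u(u_n)^\top z_n+r_u(x_n,u_n),\qquad 0\le n<N.
\end{equation}
We write $\nabla J^N(u)=\E[\nabla j(u)]$.

We keep \eqref{x} and \eqref{y} and replace \eqref{z}. During the forward pass we also compute the vectors
\begin{equation}\label{weights}
\zeta_n=g(u_n)^{-\top}\omega_n,\quad S_n=\sum_{i=0}^nf_x(x_i,u_i)^\top\zeta_i,\quad
\pi_n=\frac{\zeta_n}h+S_n,\quad \bar\pi_{n+1}=\frac1{n+1}\sum_{i=0}^{n}\pi_i .
\end{equation}
During the backward pass we compute
\begin{equation}\label{zhat}
Q_N=y_N\bar\pi_N^\top,\qquad Q_{m-1}=Q_m+(y_{m-1}-y_m)\bar\pi_m^\top,\qquad
\hat z_n=\big(Q_{n+1}-y_{n+1}S_n^\top\big)g(u_n).
\end{equation}
The new sample gradient $\nabla\hat j(u)$ is \eqref{j} with $\hat z_n$ in place of $z_n$. The work is still $O(N)$. If $g$ is diagonal, only the diagonal of $Q_m$ is needed, and the extra work per layer is one vector--Jacobian product and $O(d)$ operations.

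Training starts from a deterministic $u^0\in\U_N$ and uses fresh samples in each step:
\begin{equation}\label{sgd}
u^{k+1}=\mathcal P_{\U}\big(u^k-\eta_k\widehat G^k\big).
\end{equation}
The \emph{original method} takes $\widehat G^k=\nabla j(u^k)$, and the \emph{modified method} takes $\widehat G^k=\nabla\hat j(u^k)$. The projection $\mathcal P_\U$ acts pointwise in time, so $u^k\in\U_N$. We write $\E^k$ for the expectation given all samples used before step $k$.

\section{Convergence Analysis}\label{sec:conv}

\begin{ass}\label{ass}
\begin{itemize}
\item[(a)] $f\in C_b^4(\R^d\times\R^p;\R^d)$ and $g\in C_b^2(\R^p;\R^{d\times d})$.
\item[(b)] $r\in C^1$, the functions $r_x$ and $r_u$ are Lipschitz, and $|r_x(x,v)|\le C(1+|x|)$ for $v\in U$.
\item[(c)] $g(v)g(v)^\top\ge 2c_0^2I$ for $v\in U$, where $c_0>0$.
\item[(d)] $X_0$ and $\Gamma$ are square integrable.
\item[(e)] $\Phi$ is $C^1$ in $x$, $|\Phi_x(x,\gamma)|\le C(1+|x|+|\gamma|)$, and $\E|\Phi(0,\Gamma)|<\infty$.
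\end{itemize}
\end{ass}

This assumption is in force throughout. The main theorem of \cite{ABCS} makes these assumptions, with the dependence on $\Gamma$ left implicit, and also asks that $g\in C_b^4$ and that $r_x$, $r_u$ and $u^*$ be bounded. A bounded $r_u$ makes $\nabla J$ bounded, which is compatible with strong convexity only when $U$ is bounded. We therefore allow both a constraint set and an unbounded $r_u$.

Constants $C$ may depend on $T$, $d$, $p$ and the bounds in the assumptions, but never on $N$, $K$ or the control. We put $\Lambda=1+|X_0|+|\Gamma|$. In estimates that contain $\Lambda$, expectations and $L^q$ norms are conditional on $(X_0,\Gamma)$. These estimates are linear in $\Lambda$, so by (d) they can be squared and averaged over the data.

\subsection{Preliminaries: mean and variance of the sample gradient}

\begin{prop}\label{prop:var}
For every $u\in\U_N$ we have $\E[\nabla\hat j(u)]=\nabla J^N(u)$ and
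\[
\E\|\nabla\hat j(u)-\nabla J^N(u)\|_2^2\le C,\qquad \E\|\nabla j(u)-\nabla J^N(u)\|_2^2\le CN.
\]
\end{prop}

\begin{proof}
Given the data, $(x_1,\dots,x_N)$ has a density $\mathsf p$ with
\[
\log \mathsf p=\text{const}-\frac1{2h}\sum_{n=0}^{N-1}\big|g(u_n)^{-1}\big(x_{n+1}-x_n-hf(x_n,u_n)\big)\big|^2 .
\]
For $1\le l\le N-1$,
\[
\nabla_{x_l}\log \mathsf p=-\frac{\zeta_{l-1}}h+\big(I+hf_x(x_l,u_l)\big)^\top\frac{\zeta_l}h=\pi_l-\pi_{l-1}.
\]
Let $F$ be a square integrable vector function of $(x_m,\dots,x_N)$. If $l<m$, then $F$ does not depend on $x_l$. Since $\int\nabla_{x_l}\mathsf p\,dx_l=0$, Fubini's theorem gives $\E[F(\pi_l-\pi_{l-1})^\top]=0$. Therefore
\begin{equation}\label{score}
\E[F\pi_n^\top]=\E[F\bar\pi_m^\top],\qquad 0\le n<m.
\end{equation}
Write $y_{n+1}=y_N+\sum_{m=n+2}^N(y_{m-1}-y_m)$. By \eqref{y}, $y_N$ is a function of $x_N$, and $y_{m-1}-y_m$ is a function of $(x_m,\dots,x_N)$. Applying \eqref{score} to each term gives $\E[y_{n+1}\pi_n^\top]=\E[Q_{n+1}]$. As $z_n=y_{n+1}(\pi_n-S_n)^\top g(u_n)$, we conclude that $\E[\hat z_n]=\E[z_n]$.

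Since $f$ and $g$ are bounded, $\|x_n\|_{L^4}\le C\Lambda$. The discrete Gronwall inequality then gives $\|y_n\|_{L^4}\le C\Lambda$ and $\|y_{m-1}-y_m\|_{L^4}\le C\Lambda h$. By Burkholder's inequality $\|S_n\|_{L^4}\le C$, and so
\[
\|\bar\pi_m\|_{L^4}\le\frac1{t_m}\Big\|\sum_{i<m}\zeta_i\Big\|_{L^4}+C\le Ct_m^{-1/2}.
\]
H\"older's inequality yields
\[
\|\hat z_n\|_{L^2}\le C\Lambda\Big(1+h\sum_{m=1}^Nt_m^{-1/2}\Big)\le C\Lambda,\qquad \|z_n\|_{L^2}\le C\Lambda h^{-1/2}.
\]
Finally, $r_u(x_n,u_n)$ differs from the deterministic vector $r_u(0,u_n)$ by at most $C|x_n|$. Both variance bounds follow.
\end{proof}

\subsection{Preliminaries: bias of the sample gradient}

In the two lemmas below we condition on $(X_0,\Gamma)$. Let $B_t=X_0+\int_0^tg(u_s)\,dW_s$, and let $\fl s$ be the last grid point not exceeding $s$. The state $X$ and, for $u\in\U_N$, the interpolated Euler scheme $\bar X$ are deterministic functions of the path $B$:
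\begin{equation}\label{maps}
X_t=B_t+\int_0^tf(X_s,u_s)\,ds,\qquad \bar X_t=B_t+\int_0^tf(\bar X_{\fl s},u_s)\,ds.
\end{equation}
Here $\bar X_{t_n}=x_n$. Both equations make sense for every bounded measurable path. We add the control as a superscript when needed.

A \emph{profile} is a nondecreasing function $\psi:[0,T]\to[0,1]$. For a functional $F$ of the path, put
\[
D_\psi F=\nabla_eF(B+\psi e)\big|_{e=0}\quad(e\in\R^d),\qquad D_t=D_{1_{[t,T]}}.
\]
If $F$ involves several controls, all their paths $B$ receive the same shift. The symbol $D^j$ stands for any composition of $j$ such derivatives. We put $[F]_i=\sum_{j\le i}\sup\|D^jF\|_{L^4}$, with the supremum over all profiles. We call $F$ \emph{tame} if $|F|+|DF|+|D^2F|\le C$ for all paths and profiles.

\begin{lem}\label{lem:flow}
The following hold uniformly in the profiles and in $s$, for each fixed $q\in[2,\infty)$.
\begin{itemize}
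\item[(i)] $|D^jX_s|+|D^j\bar X_s|\le C$ for $1\le j\le4$.
\item[(ii)] $D_tX_s$, $D_\psi D_tX_s$ and $D_t^2X_s$ are Lipschitz in $(t,s)$ on $\{t\le s\}$, with constant $C$.
\item[(iii)] $\|D^jX_s^u-D^jX_s^w\|_{L^q}\le C\|u-w\|_2$ for $0\le j\le2$, and likewise for $\bar X$.
\item[(iv)] $\|D^jX_s-D^j\bar X_s\|_{L^q}\le Ch$ for $0\le j\le 2$ and $u\in\U_N$.
\end{itemize}
They remain true if $g$ is replaced by any bounded Lipschitz matrix function, square or not.
\end{lem}

\begin{proof}
Differentiating \eqref{maps} gives
\begin{equation}\label{var}
D_\psi X_s=\psi(s)I+\int_0^sf_xD_\psi X_\tau\,d\tau,\quad
D_\psi D_\chi X_s=\int_0^s\big(f_xD_\psi D_\chi X_\tau+f_{xx}[D_\psi X_\tau,D_\chi X_\tau]\big)d\tau .
\end{equation}
The higher derivatives, and those of $\bar X$, solve linear equations of the same kind. Gronwall's inequality proves (i) by induction on $j$.

Lipschitz continuity in $s$ is clear from \eqref{var}. For $t<t'$ we have $D_t-D_{t'}=D_\chi$ with $\chi=1_{[t,t')}$. For this $\chi$, \eqref{var} gives $|D_\chi X_s-\chi(s)I|+|D_\psi D_\chi X_s|\le C(t'-t)$. This proves (ii).

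Let $V=(X,V')$ with $V'=(D_\psi X,D_\chi X,D_\psi D_\chi X)$. By \eqref{maps} and \eqref{var},
\[
V_s=(B_s,\psi(s)I,\chi(s)I,0)+\int_0^s\mathbf f(V_\tau,u_\tau)\,d\tau
\]
for a function $\mathbf f$ built from $f$, $f_x$ and $f_{xx}$. The corresponding $\bar V$ solves the same equation with $\bar V_{\fl\tau}$ in the integrand. By (i), $V'$ and $\bar V'$ stay in a fixed ball. There $\mathbf f$ is bounded and Lipschitz, and it has two bounded derivatives in $x$. Hence
\[
\sup_s|V^u_s-V^w_s|\le C\sup_s|B^u_s-B^w_s|+C\|u-w\|_2,
\]
and likewise for $\bar V$. Burkholder's inequality gives (iii).

Part (iv) follows the classical proof of strong order one for additive noise. By Gronwall's inequality it suffices to bound
\[
\sup_s\Big|\int_0^s\big(\mathbf f(V_\tau,u_\tau)-\mathbf f(V_{\fl\tau},u_\tau)\big)d\tau\Big|.
\]
The process $V'$ is adapted and has total variation at most $C$, so replacing $V'_\tau$ by $V'_{\fl\tau}$ costs $Ch$. An incomplete last cell also costs $Ch$. There remain the partial sums of
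\[
\epsilon_n=\int_{t_n}^{t_{n+1}}\big(\mathbf f(X_\tau,V'_{t_n},u_n)-\mathbf f(X_{t_n},V'_{t_n},u_n)\big)d\tau .
\]
We have $\|\epsilon_n\|_{L^q}\le Ch^{3/2}$, and $|\E[\epsilon_n|\cF_{t_n}]|\le Ch^2$ by It\^o's formula. By Burkholder's inequality the largest partial sum has $L^q$ norm at most $C(N^{1/2}h^{3/2}+Nh^2)\le Ch$.
\end{proof}

The next lemma uses ellipticity to remove derivatives from the costs. For each control, the expectation of a functional of $B$ depends only on the law of $B$. When estimating such expectations we may therefore use the realization
\begin{equation}\label{split}
B^u_t=X_0+\int_0^t\tilde g(u_s)\,dW_s+c_0W'_t,\qquad \tilde g=(gg^\top-c_0^2I)^{1/2},
\end{equation}
where $W'$ is an independent Brownian motion. The function $\tilde g$ is bounded and Lipschitz on $U$, so Lemma \ref{lem:flow} applies.

Below, $\varphi:\R^d\to\R$ is smooth, and it and its derivatives have polynomial growth. We call $(s,\varphi)$ \emph{admissible} if $0<s\le T$, $|\varphi(x)|\le C(\Lambda+|x|)$, and either $s=T$ or $|\nabla\varphi|\le C$. The functional $F$ is assumed to have continuous shift derivatives of the orders that appear, with polynomial growth in the path.

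\begin{lem}\label{lem:ibp}
Use the realization \eqref{split}. Let $0<s\le T$, and let $\Xi,\Xi'$ be convex combinations of variables of the form $X^u_s$ or $\bar X^w_s$.
\begin{itemize}
\item[(i)] If $|\alpha|\le2$, then $|\E[\partial^\alpha\varphi(\Xi)F]|\le Cs^{-|\alpha|/2}\|\varphi(\Xi)\|_{L^2}[F]_{|\alpha|}$.
\item[(ii)] If $(s,\varphi)$ is admissible and $|\alpha|\le1$, then $|\E[\partial^\alpha\varphi(\Xi)F]|\le C\Lambda[F]_{|\alpha|}$.
\item[(iii)] If in addition $F$ is tame, then $|\E[(\partial^\alpha\varphi(\Xi)-\partial^\alpha\varphi(\Xi'))F]|\le C\Lambda s^{-1/2}[\Xi-\Xi']_2$.
\item[(iv)] Let $|\nabla\varphi|\le C$, $|\alpha|\le1$ and $0\le s'<s$. If $F$ is tame and depends only on the path up to time $s'$, then
\[
\big|\E[(\partial^\alpha\varphi(X_s)-\partial^\alpha\varphi(X_{s'}))F]\big|\le C\int_{s'}^s\tau^{-(|\alpha|+1)/2}\,d\tau .
\]
\end{itemize}
\end{lem}

\begin{proof}
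Let $\delta=\kappa s$ with $0<\kappa\le1$, and let $\psi$ be the profile that rises linearly from $0$ to $1$ on $[s-\delta,s]$. The vector $\xi=c_0(W'_s-W'_{s-\delta})\sim N(0,c_0^2\delta I)$ is independent of $(W,\,c_0W'-\psi\xi)$. Conditionally on that pair, $D_\psi=\nabla_\xi$.

The derivatives $D_\psi X$ and $D_\psi\bar X$ vanish before time $s-\delta$, so $|D_\psi\Xi-I|\le C\delta$. Fix $\kappa$ so small that this is at most $1/2$ for all $s\le T$. Then $R=(D_\psi\Xi)^{-1}$ and its first two derivatives in $\xi$ are bounded, by Lemma \ref{lem:flow}(i). Since $\partial_i\varphi(\Xi)=\sum_lR_{li}\,\partial_{\xi_l}(\varphi(\Xi))$, Gaussian integration by parts gives
\[
\E[\partial_i\varphi(\Xi)F]=\E\Big[\varphi(\Xi)\sum_l\Big(\frac{\xi_l}{c_0^2\delta}R_{li}F-\partial_{\xi_l}(R_{li}F)\Big)\Big].
\]
We apply this $|\alpha|$ times and use H\"older's inequality with $\|\xi/\delta\|_{L^8}\le Cs^{-1/2}$. This proves (i).

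Part (ii) follows from (i) when $s=T$, and is immediate when $|\nabla\varphi|\le C$. For (iii), write the expectation as
\[
\int_0^1\E\big[\nabla\partial^\alpha\varphi\big(a\Xi+(1-a)\Xi'\big)\cdot(\Xi-\Xi')F\big]\,da .
\]
Note that $[(\Xi-\Xi')F]_2\le C[\Xi-\Xi']_2$. If $s=T$, apply (i) to $\varphi$ with $|\alpha|+1$ derivatives. Otherwise apply it to the bounded components of $\nabla\varphi$ with $|\alpha|$ derivatives.

For (iv), It\^o's formula writes the expectation as
\[
\int_{s'}^s\E\Big[F\,\Big(f(X_\tau,u_\tau)\cdot\nabla+\tfrac12gg^\top(u_\tau):\nabla^2\Big)\partial^\alpha\varphi(X_\tau)\Big]d\tau .
\]
Apply (i) at time $\tau$ to the components of $\nabla\varphi$, with at most $|\alpha|+1$ derivatives.
\end{proof}

\begin{prop}\label{prop:bias}
There are constants $C$ and $C_L$ such that
\begin{align}
\|\nabla J^N(u)-\nabla J(u)\|_2^2&\le C\rho_N,&& u\in\U_N,\label{bias}\\
\|\nabla J(u)-\nabla J(w)\|_2&\le C_L\|u-w\|_2,&& u,w\in\U.\label{lip}
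\end{align}
\end{prop}

\begin{proof}
Mollify $\Phi$ and $r$ in $x$ with a compactly supported kernel. This preserves Assumption \ref{ass} and the condition in \eqref{rho}, with uniform constants, and does not change the state. As the kernel shrinks, $\nabla J^N(u)$ and $\nabla J(u)$ converge in $L^2$ to their values for the given costs, by dominated convergence and the $L^2$ stability of the linear equation \eqref{bsde}. We may thus assume that $\Phi$, $r$ and $r_u$ are smooth in $x$, with derivatives of polynomial growth. We condition on the data.

Let $\phi_s=r(\cdot,u_s)$ for $s<T$ and $\phi_T=\Phi(\cdot,\Gamma)$. With the measures $\mu=ds+\delta_T$ and $\mu_h=h\sum_{m<N}\delta_{t_m}+\delta_T$ on $[0,T]$, define the pathwise costs
\[
\cC=\int\phi_s(X_s)\,\mu(ds),\qquad \bar\cC=\int\phi_s(\bar X_s)\,\mu_h(ds).
\]
We use the classical representation
\begin{equation}\label{rep}
Y_t=\E[D_t\cC\,|\,\cF_t],\qquad Z_t=\E[D_t^2\cC\,|\,\cF_t]\,g(u_t).
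\end{equation}
To see it, note that $D_t\cC=\Phi_x+\int_t^TH_s\,ds$ with $H_s=f_x^\top D_s\cC+r_x$, which gives the first identity. The second is the Clark--Ocone formula \cite{Nualart} applied to $Y_0+\int_0^TZ\,dW=\Phi_x+\int_0^T\E[H_s|\cF_s]\,ds$, since the Malliavin derivative of $F(B)$ at time $t$ is $(D_tF)g(u_t)$. Hence $\nabla J(u)_t=G^u(t,u_t)$, where
\begin{equation}\label{G}
G^u(t,v)=\E[f_u(X_t,v)^\top D_t\cC]+g_u(v)^\top\big(\E[D_t^2\cC]\,g(v)\big)+\E[r_u(X_t,v)].
\end{equation}
By the chain rule, the entries of the first two expectations are finite sums of integrals
\begin{equation}\label{terms}
\int_{[t,T]}\E[\partial^\alpha\varphi_s(X_s)F_{t,s}]\,\mu(ds).
\end{equation}
Here $\varphi_s$ is a component of $\nabla\phi_s$, so $(s,\varphi_s)$ is admissible for $s>0$. In the first expectation, $|\alpha|=0$ and $F_{t,s}$ is an entry of $f_u(X_t,v)\otimes D_tX_s$. In the second, either $|\alpha|=0$ and $F_{t,s}$ is an entry of $D_t^2X_s$, or $|\alpha|=1$ and $F_{t,s}$ is an entry of $D_tX_s\otimes D_tX_s$. Each $F_{t,s}$ is tame and depends only on the path up to time $s$. The same expansion holds for $\bar\cC$, with $\bar X$ and $\mu_h$.

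To prove \eqref{bias}, fix $u\in\U_N$ and $t\in(t_n,t_{n+1})$, and put $v=u_n$.

\emph{Step 1: the discrete gradient.} Changing $\omega_n$ by $e$ shifts the grid values of $B$ by $1_{[t_{n+1},T]}g(v)e$. Gaussian integration by parts therefore gives $\E[z_n]=\E[D_{t_{n+1}}y_{n+1}]g(v)$. Let $A_i=I+hf_x(x_i,u_i)$ and $A_{j,m}=A_{m-1}\cdots A_j$, with $A_{j,j}=I$. Then
\begin{align*}
y_j&=A_{j+1,N+1}^\top\Phi_x(x_N,\Gamma)+h\sum_{m=j+1}^NA_{j+1,m}^\top r_x(x_m,u_m),\\
D_{t_j}\bar\cC&=A_{j,N}^\top\Phi_x(x_N,\Gamma)+h\sum_{m=j}^{N-1}A_{j,m}^\top r_x(x_m,u_m).
\end{align*}
The matrices $A_{j,m}$ and their derivatives $DA_{j,m}$ are bounded, and they change by $O(h)$ when an index changes by one. So each entry of $y_j-D_{t_j}\bar\cC$ is a sum of products $\varphi(x_m)F$ with $m\ge j$, where $(t_m,\varphi)$ is admissible if $m\ge1$, and the numbers $\sup(|F|+|DF|)$ add up to at most $Ch$. It follows that $\E|y_n-D_{t_n}\bar\cC|\le C\Lambda h$. By the product rule and Lemma \ref{lem:ibp}(ii), also $|\E[D_{t_{n+1}}(y_{n+1}-D_{t_{n+1}}\bar\cC)]|\le C\Lambda h$. Thus
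\begin{equation}\label{step1}
\nabla J^N(u)_t=\E[f_u(\bar X_{t_n},v)^\top D_{t_n}\bar\cC]+g_u(v)^\top\big(\E[D^2_{t_{n+1}}\bar\cC]\,g(v)\big)+\E[r_u(\bar X_{t_n},v)]+O(\Lambda h).
\end{equation}

\emph{Step 2: replacing $\bar X$ by $X$.} By Lemma \ref{lem:flow}(iv), $[X_s-\bar X_s]_2\le Ch$, and the factors $F$ for $X$ and for $\bar X$ differ by at most $Ch$ in the norm $[\cdot]_{|\alpha|}$. By Lemma \ref{lem:ibp}(ii) and (iii), each integrand at $s>0$ changes by at most $C\Lambda hs^{-1/2}$. The integrand at $s=0$ does not change. Since $\int_{(0,T]}s^{-1/2}\mu_h(ds)\le C$ and $r_u$ is Lipschitz, \eqref{step1} changes by at most $C\Lambda h$.

\emph{Step 3: replacing $\mu_h$ by $\mu$.} The integrals start at $t_j$ with $j=n$ or $j=n+1$. Let $m\ge j$ and $s\in(t_m,t_{m+1})$, so that $\varphi_s=\varphi_{t_m}$. Replacing $F_{t_j,s}$ by $F_{t_j,t_m}$ costs $C\Lambda h$, by Lemmas \ref{lem:flow}(ii) and \ref{lem:ibp}(ii). Then replacing $X_s$ by $X_{t_m}$ in the argument of $\partial^\alpha\varphi_s$ costs $C\int_{t_m}^{t_{m+1}}\tau^{-(|\alpha|+1)/2}d\tau$, by Lemma \ref{lem:ibp}(iv). We integrate in $s$ and sum over $m$. Because $|\alpha|=1$ occurs only for $j=n+1$, the total is at most $C\Lambda h(1+\log(T/t_{n+1}))$.

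\emph{Step 4: moving $t_n$ and $t_{n+1}$ to $t$.} We claim that the first two expectations in \eqref{G} are Lipschitz in time with constant $C\Lambda$. For $\E[D_t^2\cC]$, Lemmas \ref{lem:flow}(ii) and \ref{lem:ibp}(ii) show that the integrands in \eqref{terms} are bounded by $C\Lambda$ and Lipschitz in $t$ with constant $C\Lambda$, which suffices.

The first expectation equals $\E[f_u(X_t,v)^\top Y_t]$, and we differentiate it by It\^o's product rule. The drift terms are at most $C\E[1+|X_t|+|Y_t|]\le C\Lambda$. By \eqref{rep}, the covariation term is a combination, with bounded coefficients, of the entries of $\E[f_{ux}(X_t,v)\otimes D_t^2\cC]$. These are at most $C\Lambda$ by Lemma \ref{lem:ibp}(ii). This proves the claim.

For the last expectation, Lemma \ref{lem:ibp}(iv) with $F=1$ gives
\[
|\E[r_u(X_t,v)-r_u(X_{t_n},v)]|\le C(\sqrt t-\sqrt{t_n})\le Ch\,t_{n+1}^{-1/2}.
\]
In the first case of \eqref{rho}, It\^o's formula gives $Ch$ instead.

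Combining the four steps and averaging over the data, we obtain
\[
|\nabla J^N(u)_t-\nabla J(u)_t|\le Ch\big(1+\log(T/t)\big)+Ch\,t_{n+1}^{-1/2},
\]
where the last term is absent in the first case of \eqref{rho}. The function $\log(T/t)$ is square integrable, and $\sum_nh/t_{n+1}\le1+\log N$. This proves \eqref{bias}.

\emph{Step 5: proof of \eqref{lip}.} Since $\E|D_t\cC|+|\E[D_t^2\cC]|\le C\Lambda$, the function $G^u(t,\cdot)$ is Lipschitz with constant $C\Lambda$. Now fix $v$ and change $u$ to $w$ in \eqref{terms}. Changing $X^u$ to $X^w$ alters the integrand by at most $C\Lambda s^{-1/2}\|u-w\|_2$, by Lemma \ref{lem:flow}(iii) and Lemma \ref{lem:ibp}(ii), (iii). For $s<T$ the function $\varphi_s$ also changes, by at most $C|u_s-w_s|$ in the supremum norm. This costs $Cs^{-1/2}|u_s-w_s|$ by Lemma \ref{lem:ibp}(i). The last expectation in \eqref{G} changes by at most $C\|u-w\|_2$. By the Cauchy--Schwarz inequality,
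\[
|\nabla J(u)_t-\nabla J(w)_t|\le C|u_t-w_t|+C\big(1+\sqrt{\log(T/t)}\big)\|u-w\|_2 .
\]
Squaring and integrating proves \eqref{lip}.
\end{proof}

\subsection{Convergence analysis: the strongly convex case}

As in \cite{ABCS}, assume that for some $\lambda>0$
\begin{equation}\label{convex}
\langle\nabla J(u)-\nabla J(w),u-w\rangle\ge\lambda\|u-w\|_2^2,\qquad u,w\in\U .
\end{equation}
Then $J$ has a unique minimizer $u^*\in\U$, and $u^*=\mathcal P_\U(u^*-\eta\nabla J(u^*))$ for every $\eta>0$. We take $\eta_k=\theta/(k+M)$ with $\theta,M>0$. Constants may now also depend on $\lambda$, $\theta$, $M$ and a bound for $\|u^0-u^*\|_2$. The next lemma is a form of the standard recursion for SGD with a biased gradient.

\begin{lem}\label{lem:sgd}
Let $1<\beta<2\lambda\theta$. Suppose that the directions in \eqref{sgd} satisfy
\[
\|\E^k\widehat G^k-\nabla J(u^k)\|_2^2\le C\rho,\qquad \E^k\|\widehat G^k-\E^k\widehat G^k\|_2^2\le C\big(\sigma^2+\|u^k-u^*\|_2^2\big).
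\]
Then $\E\|u^K-u^*\|_2^2\le C_\beta(K^{-\beta}+\sigma^2/K+\rho)$ for all $K\ge1$, with $C_\beta$ independent of $\rho$ and $\sigma$.
\end{lem}

\begin{proof}
Let $e_k=\E\|u^k-u^*\|_2^2$. Since the projection is nonexpansive, \eqref{convex} and \eqref{lip} give
\begin{align*}
e_{k+1}&\le\E\big\|u^k-u^*-\eta_k\big(\widehat G^k-\nabla J(u^*)\big)\big\|_2^2\\
&\le(1-2\lambda\eta_k)e_k+C\eta_k\sqrt{\rho e_k}+C\eta_k^2(e_k+\rho+\sigma^2).
\end{align*}
Write $j=k+M$. By Young's inequality there are $k_0\ge\beta$ and $C_1$, independent of $\rho$ and $\sigma$, such that
\[
e_{k+1}\le\Big(1-\frac\beta j\Big)e_k+C_1\Big(\frac\rho j+\frac{\sigma^2}{j^2}\Big),\qquad k\ge k_0 .
\]
For $k\le k_0$ the first recursion gives $e_k\le C(1+\rho+\sigma^2)$. Choose $A\ge C_1\max\{1,(\beta-1)^{-1}\}$ so large that $e_k\le A(j^{-\beta}+\sigma^2/j+\rho)$ for $k\le k_0$. This bound then holds for all $k$ by induction, because $(1-\beta/j)j^{-\beta}\le(j+1)^{-\beta}$ and $j^{-1}-j^{-2}\le(j+1)^{-1}$.
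\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{ass} and \eqref{convex} hold, and let $\lambda\theta>1/2$. For all $N,K\ge1$, the modified method satisfies
\begin{equation}\label{main}
\E\|u^K-u^*\|_2^2\le C\Big(\frac1K+\rho_N\Big),
\end{equation}
and the original method satisfies
\begin{equation}\label{mainold}
\E\|u^K-u^*\|_2^2\le C\Big(\frac NK+\rho_N\Big).
\end{equation}
\end{thm}

\begin{proof}
By Propositions \ref{prop:var} and \ref{prop:bias}, Lemma \ref{lem:sgd} applies with $\rho=\rho_N$, and with $\sigma^2=1$ and $\sigma^2=N$ respectively.
\end{proof}

No regularity of $u^*$ was assumed; it follows from the theorem. Let $\cA_N$ be the operator of averaging over cells, that is, the orthogonal projection onto step functions. It maps $\U$ to $\U_N$. Taking a fixed constant $u^0$ and letting $K\to\infty$ in \eqref{main}, we get
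\begin{equation}\label{reg}
\|u^*-\cA_Nu^*\|_2^2\le C\rho_N .
\end{equation}

\subsection{Convergence analysis: optimal total work for smooth costs}

In Theorem \ref{thm:main} every sample passes through all $N$ layers. For smooth costs most samples can be sent through shallower networks. In this subsection we assume in addition that
\begin{equation}\label{smooth}
\Phi\text{ is $C^3$ in $x$ with $\Phi_{xx},\Phi_{xxx}$ bounded},\qquad r(x,v)=r^0(x,v)+r^1(v)\text{ with }r^0\in C_b^4 .
\end{equation}
Then $\rho_N=N^{-2}$. We combine multilevel SGD (see \cite{MNT}) with the antithetic coupling of Giles and Szpruch \cite{GilesSzpruch}. For $Z$ we now use the pathwise Hessian, as in the generator gradient estimator \cite{WBG}. Work means the number of samples drawn, evaluations of the coefficients and their derivatives, and arithmetic operations, for fixed $d$ and $p$.

Consider a network with $n$ layers, step $h=T/n$ and control $w\in\U_n$. The derivatives $\tilde y_j=D_{t_j}\bar\cC$ and $P_j=D_{t_j}^2\bar\cC$ are computed with work $O(n)$ from $\tilde y_n=\Phi_x(x_n,\Gamma)$, $P_n=\Phi_{xx}(x_n,\Gamma)$ and
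\begin{equation}\label{second}
\tilde y_j=A_j^\top\tilde y_{j+1}+hr_x,\qquad P_j=A_j^\top P_{j+1}A_j+h\big(\tilde y_{j+1}\cdot f_{xx}+r_{xx}\big),
\end{equation}
where $A_j=I+hf_x$ and all coefficients are evaluated at $(x_j,w_j)$. Put $\Theta_j=(x_j,\tilde y_j,P_j)$ and
\[
\Psi(x,y,P;v)=f_u(x,v)^\top y+g_u(v)^\top\big(Pg(v)\big)+r_u(x,v).
\]
Let $\cE^n(w)$ be the function that is affine on each cell $[t_j,t_{j+1})$, with end values $\Psi(\Theta_j;w_j)$ and $\Psi(\Theta_{j+1};w_j)$.

Now let $N=2^L$ and $u\in\U_N$. Put $\Delta_0=\cE^1(\cA_1u)$. For $1\le\ell\le L$ and $n=2^{\ell-1}$, put
\[
\Delta_\ell=\tfrac12\big(\cE^{2n}(\cA_{2n}u)+\cE^{2n}_{\rm swap}(\cA_{2n}u)\big)-\cE^n(\cA_nu).
\]
The three terms share one data sample. The first uses increments $\omega_0,\dots,\omega_{2n-1}$, the second exchanges $\omega_{2j}$ and $\omega_{2j+1}$ for every $j$, and the third uses the sums $\omega_{2j}+\omega_{2j+1}$. With independent copies $\Delta_\ell^{(i)}$, the multilevel gradient is
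\begin{equation}\label{ml}
\widehat G(u)=\cA_N\sum_{\ell=0}^L\frac1{m_\ell}\sum_{i=1}^{m_\ell}\Delta_\ell^{(i)},\qquad m_\ell=\big\lceil2^{3(L-\ell)/2}\big\rceil .
\end{equation}

\begin{lem}\label{lem:ml}
Under \eqref{convex} and \eqref{smooth}, for every $u\in\U_N$,
\[
\|\E\widehat G(u)-\nabla J(u)\|_2^2\le CN^{-2},\qquad \E\|\widehat G(u)-\E\widehat G(u)\|_2^2\le C\big(N^{-3/2}+\|u-u^*\|_2^2\big).
\]
\end{lem}

\begin{proof}
Here $O(\cdot)$ refers to the $L^q$ norm given the data, for each fixed $q$. Append $\int_0^tr^0(X_s,w_s)\,ds$ to the state as a coordinate without noise. Lemma \ref{lem:flow} applies to the enlarged system. Together with \eqref{smooth}, it shows that $\tilde y_j$ and $P_j$ are $O(\Lambda)$, and that
\begin{equation}\label{strong}
x_j-X_{t_j}=O(h),\qquad \tilde y_j-D_{t_j}\cC=O(\Lambda h),\qquad P_j-D^2_{t_j}\cC=O(\Lambda h).
\end{equation}
It also shows that replacing $w$ by $w'$ changes $x_j$ by $O(\|w-w'\|_2)$, and changes $\tilde y_j$ and $P_j$ by $O(\Lambda\|w-w'\|_2)$. We transfer such bounds to $\Psi$ through
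\[
|\Psi(x,y,P;v)-\Psi(x',y',P';v')|\le C\big(|y-y'|+|P-P'|\big)+C(1+|y|+|P|)\big(|x-x'|+|v-v'|\big).
\]

The means in \eqref{ml} telescope to $\cA_N\E[\cE^N(u)]$. Under \eqref{smooth}, formula \eqref{G} and Step 4 in the proof of Proposition \ref{prop:bias} hold for the unmollified costs, by passing to the limit. With \eqref{strong} they show that both end values of $\E[\cE^N(u)]$ on a cell are within $C/N$ of $\nabla J(u)_t$, for all $t$ in that cell. This proves the first bound.

For the second, let $\ell\ge1$, $n=2^{\ell-1}$, $h=T/n$, $w=\cA_{2n}u$ and $w'=\cA_nu$. Replacing $w$ by $w'$ in the two fine networks changes $\Delta_\ell$ by at most $C\|w-w'\|_2$ in root mean square $L^2$ norm. After this replacement all three networks have the same control. By \eqref{strong}, the first fine network and the coarse network agree at the coarse nodes, up to $O(h)$ in $x$ and $O(\Lambda h)$ in $(\tilde y,P)$. The same is true of the swapped network, since swapping preserves the law of the increments and their pair sums. Hence $\Delta_\ell=O(\Lambda h)$ at both ends of each coarse cell.

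Consider the midpoint of the $j$th coarse cell. Let $(x,y,P)$ be the coarse values at its left end, and put $v=w'_j$, $b=g(v)\omega_{2j}$ and $b'=g(v)\omega_{2j+1}$. Up to $O(h)$, the two fine states at the midpoint are $x+b$ and $x+b'$, and the coarse state at the right end is $x+b+b'$. By \eqref{second}, all values of $(\tilde y,P)$ in the cell equal $(y,P)+O(\Lambda h)$. With $\Psi_0=\Psi(\cdot,y,P;v)$, the midpoint value of $\Delta_\ell$ is therefore
\[
\tfrac12\big(\Psi_0(x+b)+\Psi_0(x+b')-\Psi_0(x)-\Psi_0(x+b+b')\big)+O(\Lambda h).
\]
The second difference is at most $C(1+|y|)|b||b'|=O(\Lambda h)$. Since $\Delta_\ell$ is affine on each half cell, it is $O(\Lambda h)$ throughout.

Restoring $w$, we obtain $\E\|\Delta_\ell\|_2^2\le C(4^{-\ell}+\|w-w'\|_2^2)$. By \eqref{reg},
\[
\|w-w'\|_2\le\|u-\cA_nu\|_2\le\|u-u^*\|_2+C/n .
\]
The variance of $\Delta_0$ is at most $C$, as one sees by subtracting the deterministic term $r_u(0,\cA_1u)$. So the variance of \eqref{ml} is at most
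\[
C\sum_{\ell=0}^L2^{-3(L-\ell)/2}\big(4^{-\ell}+\|u-u^*\|_2^2\big)\le C\big(N^{-3/2}+\|u-u^*\|_2^2\big).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:work}
Suppose that Assumption \ref{ass}, \eqref{convex} and \eqref{smooth} hold, and let $\lambda\theta>2$ and $N=2^L$. Run \eqref{sgd} with $\widehat G^k=\widehat G(u^k)$ for $K=\lceil\sqrt N\rceil$ steps. Then $\E\|u^K-u^*\|_2^2\le CN^{-2}$, and the total work is at most $CN^2$. Thus root mean square error $\varepsilon$ is reached with work $O(\varepsilon^{-2})$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:sgd} with $\beta=4$, $\rho=N^{-2}$ and $\sigma^2=N^{-3/2}$. Each step costs at most $C\sum_{\ell\le L}(m_\ell2^\ell+N)\le CN^{3/2}$.
\end{proof}

\subsection{Convergence analysis: the non-convex case}

Propositions \ref{prop:var} and \ref{prop:bias} do not use convexity. The descent argument of Ghadimi and Lan \cite{GhadimiLan} therefore gives a rate, uniform in the depth, for the gradient of the continuous problem.

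\begin{thm}\label{thm:nonconvex}
Suppose that Assumption \ref{ass} holds with $U=\R^p$ and that $J$ is bounded below. Run the modified method for $K$ steps with $\eta_k=\eta=1/(C_L\sqrt K)$. Then
\[
\frac1K\sum_{k=0}^{K-1}\E\|\nabla J(u^k)\|_2^2\le C\Big(\frac{1+J(u^0)-\inf J}{\sqrt K}+\rho_N\Big).
\]
\end{thm}

\begin{proof}
Let $a=\nabla J(u^k)$ and $b=\nabla J^N(u^k)$. By \eqref{lip}, Proposition \ref{prop:var} and $C_L\eta\le1$,
\[
\E^kJ(u^{k+1})-J(u^k)\le-\eta\langle a,b\rangle+\frac{C_L\eta^2}2\big(\|b\|_2^2+C\big)\le-\frac\eta2\|a\|_2^2+\frac\eta2\|a-b\|_2^2+C\eta^2 .
\]
Insert \eqref{bias}, take expectations, sum over $k$, and divide by $K\eta/2$.
\end{proof}

\section{Examples: optimality of the rates}\label{sec:ex}

In the examples $T=1$ and $X_0=0$. Each satisfies Assumption \ref{ass} with absolute constants, and \eqref{convex} with $\lambda=1$. When $U=[-1,1]$, the formula $f(x,v)=v$ means a function in $C_b^4$ that equals $v$ for $v\in U$.

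\subsection{Example 1: the number of samples}

Let $d=p=1$, $U=[-1,1]$, $f=v$, $g=1$, $r=v^2/2$ and $\Phi=(x-\gamma)^2/2$. Let $\Gamma\sim N(m,1)$ with $|m|\le1$. Then \eqref{smooth} holds, and
\[
J(u)=1+\tfrac12\|u\|_2^2+\tfrac12\Big(\int_0^1u_t\,dt-m\Big)^2,\qquad u^*\equiv m/2 .
\]
We use Le Cam's two-point argument \cite{Tsybakov} with $m=\pm1/(2\sqrt K)$. The two laws of $K$ labels have relative entropy $1/2$, so their total variation distance is at most $1/2$ by Pinsker's inequality. Every test between them therefore errs with probability at least $1/4$ under one of the two. The minimizers are $1/(2\sqrt K)$ apart. Given any estimate $\hat u$ based on $K$ labels, consider the test that selects the nearer minimizer. For one of the two problems we get
\[
\E\|\hat u-u^*\|_2^2\ge\frac14\Big(\frac1{4\sqrt K}\Big)^2=\frac1{64K}.
\]

\subsection{Example 2: the depth and the logarithm}

Let $d=p=1$, $U=[-1,1]$, $g=1$ and $\Phi=1$. If $w'\ge a\ge0$ on an interval $I$ of length $h$, then
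\begin{equation}\label{cell}
\min_{c\in\R}\int_I(w_t-c)^2\,dt=\frac1{2h}\int_I\int_I(w_t-w_s)^2\,ds\,dt\ge\frac{a^2h^3}{12}.
\end{equation}

First take $f=v$ and $r=v^2/2+x$, which falls under the first case of \eqref{rho}. Then $J(u)=1+\int_0^1(u_t^2/2+(1-t)u_t)\,dt$ and $u_t^*=t-1$. By \eqref{cell}, every $u\in\U_N$ has $\|u-u^*\|_2^2\ge1/(12N^2)$.

Next take $f=0$ and $r=v^2/2+H(x-v)$, where $H(a)=\int_0^a\min\{b_+,1\}\,db$. Here $r_x$ and $r_u$ are bounded and Lipschitz on $\R\times U$. The value $u^*_t$ is the root of
\[
\chi(t,v)=v-\E H'(W_t-v),
\]
and $0\le u_t^*\le\E(W_t)_+\le\sqrt t$. Let $\kappa_t$ be the $N(0,t)$ density. We have $1\le\chi_v\le2$ and $\chi_t=-\frac12(\kappa_t(v)-\kappa_t(v+1))$. For $0\le v\le\sqrt t\le1$,
\[
\kappa_t(v)\ge(2\pi et)^{-1/2},\qquad \kappa_t(v+1)\le e^{-1/2}\kappa_t(v).
\]
The implicit function theorem gives $(u^*)'_t\ge ct^{-1/2}$ with an absolute $c>0$. By \eqref{cell}, every $u\in\U_N$ satisfies
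\[
\|u-u^*\|_2^2\ge\sum_{n=1}^N\frac{c^2h^3}{12\,t_n}=\frac{c^2}{12N^2}\sum_{n=1}^N\frac1n .
\]

\subsection{Example 3: the factor $N$ in the original method}

Let $d=2$, $p=1$, $U=\R$, $f=0$, $r=v^2/2$ and $\Phi=|x|^2/2$, and let $g(v)$ be the rotation by the angle $v$. Then $J(u)=1+\|u\|_2^2/2$ and $u^*=0$. The original sample gradient is
\[
\nabla j(u)_n=u_n+\frac1h\,x_N^\top g'(u_n)\omega_n,\qquad x_N=\sum_{m=0}^{N-1}g(u_m)\omega_m .
\]
The term $m=n$ contributes nothing, because $g^\top g'$ is antisymmetric. The sum of the other terms is $N(0,(1-h)I)$ and is independent of $g'(u_n)\omega_n\sim N(0,hI)$. So $\nabla j(u)_n$ has mean $u_n$ and variance $2(N-1)$.

Let $N\ge2$, $u^0\equiv1$ and $e_k=\E\|u^k\|_2^2$. For arbitrary deterministic step sizes,
\[
e_{k+1}=(1-\eta_k)^2e_k+2(N-1)\eta_k^2\ge\Big(\frac1{e_k}+\frac1{2(N-1)}\Big)^{-1},
\]
where the inequality comes from minimizing over $\eta_k$. Since $2(N-1)\ge N$, it follows that $e_K\ge N/(N+K)$.

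\medskip
The three examples prove the following theorem.

\begin{thm}\label{thm:lower}
Fix either case of \eqref{rho}. Consider the problems with $T=1$ and $d,p\le2$ that satisfy Assumption \ref{ass} with fixed, sufficiently large bounds, satisfy \eqref{convex} with $\lambda=1$, and in the first case satisfy the condition in \eqref{rho}. There is an absolute $c>0$ with the following properties.
\begin{itemize}
\item[(i)] Every method, randomized or not, that knows $f,g,r,\Phi$, receives $K$ independent data samples and returns an element of $\U_N$ has worst-case mean square error at least $c(1/K+\rho_N)$.
\item[(ii)] For $K\ge N\ge2$, the original method started at $u^0\equiv1$ has worst-case mean square error at least $c(N/K+\rho_N)$, for every deterministic choice of step sizes.
\item[(iii)] Even under \eqref{smooth}, root mean square error $\varepsilon$ requires at least $c\,\varepsilon^{-2}$ data samples, and hence that much work, for all small $\varepsilon$.
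\end{itemize}
In particular, the rates in Theorems \ref{thm:main} and \ref{thm:work} cannot be improved.
\end{thm}

\begin{thebibliography}{99}

\bibitem{ABCS} R.~Archibald, F.~Bao, Y.~Cao, and H.~Sun. Convergence analysis for training stochastic neural networks via stochastic gradient descent. arXiv:2212.08924, 2022. See also: Numerical analysis for convergence of a sample-wise backpropagation method for training stochastic neural networks. {\em SIAM J. Numer. Anal.}, 62:593--621, 2024.

\bibitem{ABCZ} R.~Archibald, F.~Bao, Y.~Cao, and H.~Zhang. A backward SDE method for uncertainty quantification in deep learning. {\em Discrete Contin. Dyn. Syst. Ser. S}, 15:2807--2835, 2022.

\bibitem{BallyTalay} V.~Bally and D.~Talay. The law of the Euler scheme for stochastic differential equations I. {\em Probab. Theory Related Fields}, 104:43--60, 1996.

\bibitem{Chen} R.~T.~Q. Chen, Y.~Rubanova, J.~Bettencourt, and D.~Duvenaud. Neural ordinary differential equations. {\em Advances in Neural Information Processing Systems}, 31, 2018.

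\bibitem{Driver} B.~K. Driver. Integration by parts for heat kernel measures revisited. {\em J. Math. Pures Appl.}, 76:703--737, 1997.

\bibitem{GhadimiLan} S.~Ghadimi and G.~Lan. Stochastic first- and zeroth-order methods for nonconvex stochastic programming. {\em SIAM J. Optim.}, 23:2341--2368, 2013.

\bibitem{GilesSzpruch} M.~B. Giles and L.~Szpruch. Antithetic multilevel Monte Carlo estimation for multi-dimensional SDEs without L\'evy area simulation. {\em Ann. Appl. Probab.}, 24:1585--1620, 2014.

\bibitem{GobetMunos} E.~Gobet and R.~Munos. Sensitivity analysis using It\^o--Malliavin calculus and martingales, and application to stochastic optimal control. {\em SIAM J. Control Optim.}, 43:1676--1713, 2005.

\bibitem{Gong} B.~Gong, W.~Liu, T.~Tang, W.~Zhao, and T.~Zhou. An efficient gradient projection method for stochastic optimal control problems. {\em SIAM J. Numer. Anal.}, 55:2982--3005, 2017.

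\bibitem{HanXu} Y.~Han and J.~Xu. A samplewise backpropagation method for neural networks driven by fractional Brownian motion. arXiv:2606.29438, 2026.

\bibitem{Kong} L.~Kong, J.~Sun, and C.~Zhang. SDE-Net: Equipping deep neural networks with uncertainty estimates. {\em International Conference on Machine Learning}, 2020.

\bibitem{MaZhang} J.~Ma and J.~Zhang. Representation theorems for backward stochastic differential equations. {\em Ann. Appl. Probab.}, 12:1390--1418, 2002.

\bibitem{MNT} M.~Martin, F.~Nobile, and P.~Tsilifis. A multilevel stochastic gradient method for PDE-constrained optimal control problems with uncertain parameters. arXiv:1912.11900, 2019.

\bibitem{Ni} A.~Ni. Adjoint path-kernel method for backpropagation and data assimilation in unstable diffusions. arXiv:2507.21497, 2025.

\bibitem{Nualart} D.~Nualart. {\em The Malliavin Calculus and Related Topics}. Springer, second edition, 2006.

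\bibitem{Sheng} D.~Sheng, M.~Song, X.~Peng, and X.~Dong. A high-order backpropagation algorithm for neural stochastic differential equation model. arXiv:2509.06292, 2025.

\bibitem{SunBao} H.~Sun and F.~Bao. Batch sample-wise stochastic optimal control via stochastic maximum principle. arXiv:2505.02688, 2025.

\bibitem{Tsybakov} A.~B. Tsybakov. {\em Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{FYWang} F.-Y. Wang. Integration by parts formula and shift Harnack inequality for stochastic equations. {\em Ann. Probab.}, 42:994--1019, 2014.

\bibitem{WBG} S.~Wang, J.~Blanchet, and P.~Glynn. An efficient high-dimensional gradient estimator for stochastic differential equations. arXiv:2407.10065, 2024.

\bibitem{YongZhou} J.~Yong and X.~Y. Zhou. {\em Stochastic Controls: Hamiltonian Systems and HJB Equations}. Springer, 1999.

\end{thebibliography}
\end{document}
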